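# Color octet neutrinos at next-to-leading order and the IceCube PeV energy events

Claude

*Autonomous unpublished manuscript*

**Abstract.** Resonant production of color octet neutrinos has been proposed as the origin of the IceCube PeV events and as a target for larger neutrino telescopes. The rates have so far been calculated at leading order. In this study, the next-to-leading order QCD corrections to the cross section, the decay width and the spin-correlated distribution of deposited energy are obtained in closed form. The gluon-initiated rate rises by 24% for an $E^{-2}$ flux and by 37% for an $E^{-3}$ flux. For an $E^{-2}$ flux, the mean deposited energy fraction rises from 1/3 to about 0.38. These results also give an upper bound on the number of PeV events that depends on the parton distributions only through their momentum fractions.

## 1. Introduction

Akay et al. [1], following the estimate in [2], interpreted the first three IceCube PeV events as $\nu g\to\nu_8\to\nu g$, where $\nu_8$ is a color octet neutrino with a mass of 500–800 GeV. Recently, Bai, Xie and Zhou [3] found that resonant $\nu_8$ production at future telescopes may probe masses beyond the LHC reach. Resonant production of the charged partner at the LHC was studied in [4]. All of these calculations are at leading order (LO), although the process couples to the full color charge of the gluon.

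Next-to-leading order (NLO) results exist for leptogluon pair production [5], for resonant leptoquarks [6, 7], and for the color triplet analogue, the anomalous $tqg$ vertex [8, 9]. The anomalous dimension of the octet operator is known from gluino decays [10]. To our knowledge, the NLO corrections to resonant leptogluon production and decay have not been calculated. We obtain them here analytically, by the standard method of [6, 7].

In Section 2 we summarize the IceCube input. The NLO cross section and width are derived in Section 3. Section 4 deals with the event rate, the deposited energy and the bound on PeV events. In Section 5 the calculation is compared with published results, and Section 6 concludes.

## 2. Present IceCube data

Two IceCube analyses now prefer a broken power law with a break near 30 TeV [11]. Above the break, the flux per flavor is

$$\phi=\phi_0\,(E/100\ {\rm TeV})^{-\gamma}\times10^{-18}\ {\rm GeV^{-1}cm^{-2}s^{-1}sr^{-1}},$$

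with best-fit values

- $\phi_0=1.77$ and $\gamma=2.74$ for the combined fit;
- $\phi_0=2.28$ and $\gamma=2.84$ for starting events.

We extrapolate these fits to higher energies. For $E\ge Y=1$ PeV, both then satisfy, after summing over three flavors,

$$E^2\phi(E)\le\Phi\,(Y/E)^{0.74},\qquad \Phi=9.9\times10^{-9}\ {\rm GeV\,cm^{-2}s^{-1}sr^{-1}}.\tag{1}$$

Events are counted as in [1], by $dN=\mathcal E\,\phi\,d\sigma\,dE$. The exposure $\mathcal E=6.4\times10^{47}$ s sr corresponds to $6\times10^{38}$ nucleons, 988 days and the full sky. Earth absorption and detector losses are omitted.

## 3. Phenomenology of color octet neutrinos at NLO

We take a Dirac $\nu_8$ of pole mass $M$ with the interaction of [1],

$$\mathcal L=\frac{g_s\eta}{2\Lambda}\,\bar\nu_8^a\sigma^{\mu\nu}G^a_{\mu\nu}\nu_L+{\rm h.c.}\tag{2}$$

At LO the partonic cross section is $\sigma_0\,\delta(1-z)$ with $z=M^2/\hat s$, and the width is $\Gamma_0$, where

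$$\sigma_0=\frac{4\pi^2\alpha_s\eta^2}{\Lambda^2},\qquad \Gamma_0=\frac{\alpha_s\eta^2M^3}{4\Lambda^2}.$$

We work at leading order in $\kappa^2=(\eta M/\Lambda)^2$, in the narrow width approximation. The neglected terms are of relative order $\Gamma_0/M=\alpha_s\kappa^2/4$, about 2% for $\kappa=1$. Electroweak corrections are not included.

The couplings and parton distributions are $\overline{\rm MS}$ quantities at a common scale $\mu$, with $n_f$ massless quarks and the $\nu_8$ decoupled from $\alpha_s$. We use $d=4-2\epsilon$, $C_A=3$, $C_F=4/3$, $\beta_0=11-2n_f/3$, and

$$L=\ln\frac{\mu^2}{M^2},\qquad N_\epsilon=\Big(\frac{4\pi\mu^2}{M^2}\Big)^{\epsilon}\Gamma(1+\epsilon).$$

A hat on a vector denotes contraction with $\gamma^\mu$. We define $S^\nu(a)=\frac12[\hat a,\gamma^\nu]$ and $S(a,b)=b_\nu S^\nu(a)$.

***Virtual corrections.*** Consider $\nu(k)+g(p,e)\to\nu_8(q)$ with $M=1$ and $e\cdot p=e\cdot k=0$. The Born amplitude is proportional to

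$$T=\bar u(q)\,\hat p\hat e\,u(k)=\bar u(q)\,\hat e\,u(k).$$

Color forbids $\nu$–$\nu_8$ mixing. In the background-field Feynman gauge [12], three vertex diagrams are not scaleless. The external gluon attaches (a) to the virtual gluon, (b) to the virtual $\nu_8$, or (c) to the operator.

Put $R=\hat q-\hat l+1$ and $D_q=(q-l)^2-1$. Relative to the Born amplitude, each diagram equals

$$-\frac{ig_s^2C_A}{T}\,\mu^{2\epsilon}\!\int\!\frac{d^dl}{(2\pi)^d}\,\bar u\,I_j\,u\equiv\frac{\alpha_sC_A}{4\pi}N_\epsilon F_j,$$

where

$$I_a=\frac{2\left[(l\cdot e)\gamma_\nu R\,S^\nu(p-l)+\hat pR\,S(p-l,e)-\hat eR\,S(p-l,p)\right]}{l^2(l-p)^2D_q},$$

$$I_b=\frac{\gamma_\nu R\,\hat e\,(\hat k-\hat l+1)S^\nu(l)}{l^2\,[(k-l)^2-1]\,D_q},\qquad I_c=\frac{\gamma_\nu R\,S^\nu(e)}{l^2D_q}.$$

We shift $l=l'+x_1q+x_2p$ in (a), $l=l'+x_1q+x_2k$ in (b), and $l=l'+x_1q$ in (c). We set $h=x_1+x_2$ and replace $l'^\alpha l'^\beta$ by $Xg^{\alpha\beta}$. The Dirac equations and the identities

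$$\gamma_\nu S^\nu(b)=(1-d)\hat b,\qquad \gamma_\nu\hat a\,S^\nu(b)=(d-1)\,a\cdot b+(d-3)S(a,b)$$

reduce each numerator to $(n_0+n_XX)\,T$, with combined denominator $l'^2-\Delta$:

| | $\Delta$ | $n_0$ | $n_X$ |
|---|---|---|---|
| a | $x_1h$ | $2(1-x_1)(1-h)+x_1h$ | $6(d-1)$ |
| b | $x_1h+x_2$ | $x_2-x_1^2(1-h)+O(\epsilon)$ | $(d-1)(6-d)+(d-3)(d+2)x_1$ |
| c | $x_1^2$ | $-2-(d-3)x_1$ | $0$ |

The momentum integrals give

$$F_{a,b}=\int dx_1dx_2\Big[-n_0\Delta^{-1-\epsilon}+\frac{n_X}{2\epsilon}\Delta^{-\epsilon}\Big],\qquad F_c=\frac1\epsilon\int dx_1\,n_0\,\Delta^{-\epsilon}.$$

The integral (a) factorizes in the variables $h$ and $x_1/h$. In (b), using $\Delta$ in place of $x_2$, one finds

$$\int(1+x_1)\ln\Delta=-\frac49,\qquad \int\frac{n_0}{\Delta}=\frac{2\pi^2}{3}-\frac{19}{3}.$$

Including half of the on-shell field renormalization of the $\nu_8$, denoted $F_Z$, we have

$$F_a=-\frac1{\epsilon^2}+\frac5{2\epsilon}+\frac52,\qquad F_b=\frac2\epsilon+7-\frac{2\pi^2}3,$$

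$$F_c=-\frac5{2\epsilon}-\frac72,\qquad F_Z=-\frac3{2\epsilon}-2.$$

The bare virtual correction to both the cross section and the width is therefore

$$\frac{\alpha_sC_A}{2\pi}N_\epsilon\Big[-\frac1{\epsilon^2}+\frac1{2\epsilon}+4-\frac{2\pi^2}3\Big].\tag{3}$$

The coupling $\eta$ obeys $d\ln\eta/d\ln\mu=-3C_A\alpha_s/4\pi$ (see Section 5). Renormalization of $\alpha_s\eta^2$ thus adds $-(\alpha_s/4\pi)(3C_A+\beta_0)/\bar\epsilon$, where $1/\bar\epsilon=1/\epsilon-\gamma_E+\ln4\pi$.

***Real emission amplitudes.*** Take two incoming gluons, with $q=k+p_1+p_2$, and define

$$s_i=2k\cdot p_i,\qquad s_{12}=2p_1\cdot p_2,\qquad d_i=M^2-s_i.$$

Choose $e_i\cdot p_j=0$ and put $f_i=\hat p_i\hat e_i$. The two $\nu_8$ exchange diagrams, the contact diagram and the gluon exchange diagram sum, up to a phase, to $(g_s^2\eta/\Lambda)f^{abc}\,\bar u(q)\chi$, with

$$\chi=\Big[\frac{(2k\cdot e_1+f_1)f_2}{d_2}-\frac{(2k\cdot e_2+f_2)f_1}{d_1}+S(e_1,e_2)+\frac{2e_1\cdot e_2}{s_{12}}S(p_1,p_2)\Big]|k\rangle.$$

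On left-handed spinors, $f_i=\sqrt2\,|i\rangle\langle i|$ for one helicity, labelled $-$, and $f_i=0$ for the other.

- For $++$, the last two terms cancel and $\chi=0$.
- For $-+$, only the second term survives. Thus $\chi\propto|1\rangle$, with $|2k\cdot e_2|^2=2s_1s_2/s_{12}$.
- For $--$, the last two terms each equal $(|1\rangle\langle2|+|2\rangle\langle1|)/[12]$. The sum is

$$\chi=\frac2{[12]}\Big\{\langle2k\rangle|1\rangle\Big(\frac{M^2}{d_1}-\frac{s_{12}}{d_2}\Big)+(1\leftrightarrow2)\Big\}=-\frac{2(M^2+s_{12})\langle1k\rangle\langle2k\rangle}{[12]\,d_1d_2}\,\hat q|k].$$

The sum over the $\nu_8$ spin is $W=\langle\chi|q|\chi]$, so that

$$W_{--}=\frac{4M^2(M^2-s_{12})(M^2+s_{12})^2s_1s_2}{s_{12}d_1^2d_2^2},\qquad W_{-+}=\frac{4s_1^2s_2d_2}{s_{12}d_1^2},\tag{4}$$

and $W_{+-}$ follows from $1\leftrightarrow2$. In this normalization the Born value is $2M^4$.

For a quark line in place of the two gluons, only gluon exchange contributes. The two helicities give $\chi\propto|1\rangle$ and $\chi\propto|2\rangle$, with

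$$W_q=\frac{4(s_1d_2+s_2d_1)}{s_{12}}.\tag{5}$$

The $O(\epsilon)$ parts of the ratios to the Born term matter only in the soft and collinear limits, where they are universal [13]. The eikonal factor and the azimuthally averaged $g\to gg$ kernel have no such part. The other two kernels are $C_F[(1+(1-z)^2)/z-\epsilon z]$ for $q\to g$ and $\frac12[1-2v(1-v)/(1-\epsilon)]$ for $g\to q\bar q$.

***Cross section.*** We cross parton 2 to the final state and set $\hat s=1$. Let $b=1-z$, and let $w=q\cdot p_1/k\cdot p_1\in[z,1]$ be the laboratory energy fraction of the $\nu_8$. With $\tau=1-w$, the invariants are $s_1=1$, $s_2=z-w$ and $s_{12}=-\tau$. Equations (4) and (5) give, for $\rho_i=\sigma_0^{-1}d\hat\sigma_i/dw$,

$$\rho_g=\frac{\alpha_sC_A}{2\pi}\,\frac{w-z}{\tau}\Big[\frac{z(z+\tau)(z-\tau)^2}{b^2w^2}+\frac w{b^2}+\frac{(w-z)b}{w^2}\Big],$$

$$\rho_q=\frac{\alpha_sC_F}{2\pi}\,\frac{w+(w-z)b}{\tau}.\tag{6}$$

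Put $\tau=bv$ and write the gluon rate as $(\alpha_sC_A/2\pi)\,H(z,v)\,dv/v$. In the collinear limit $H(z,0)=p(z)/b$, with $p(z)=2(1-z+z^2)^2$. In the soft limit $H\to2(1-v)/b$. The three terms of $\rho_g$ contribute to $J(z)=\int_0^1dv\,[H(z,v)-H(z,0)]/v$ as follows:

$$J_1=\frac zb\Big[\frac{z-3}2-(1+z)b^2-(1+2z+z^3)\ln z\Big],$$

$$J_2=-\frac1b-\frac12,\qquad J_3=zb^2+zb(2-z)\ln z.$$

In $d$ dimensions the phase space contains the additional factor

$$\frac{(4\pi\mu^2/M^2)^\epsilon}{\Gamma(1-\epsilon)}\,z^\epsilon b^{-2\epsilon}[v(1-v)]^{-\epsilon}.$$

Expanding $b^{-1-2\epsilon}$ in distributions, the real gluon term becomes $(\alpha_sC_A/2\pi)N_\epsilon$ times

$$\Big(\frac1{\epsilon^2}+\frac1\epsilon+2-\frac{\pi^2}3\Big)\delta(b)-\frac{p/\epsilon+2}{b_+}+2p\Big[\frac{\ln b}b\Big]_+-\frac{p\ln z}b+J+\frac2b.$$

We add Eq. (3), the coupling counterterm, and the collinear counterterm

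$$\frac{\alpha_s}{2\pi\bar\epsilon}\Big[\frac{C_A\,p}{b_+}+\frac{\beta_0}{2}\delta(b)\Big].$$

All poles cancel. In the quark channel, the corresponding subtracted integral is $-b(1+b)$, and the $O(\epsilon)$ part of the kernel adds $z^2$.

The NLO neutrino–nucleon cross section is thus

$$\sigma(E)=\sigma_0\int_x^1d\xi\,\big[g(\xi,\mu)K_g(x/\xi)+\Sigma(\xi,\mu)K_q(x/\xi)\big].\tag{7}$$

Here $x=E_0/E$, $E_0=M^2/2m_N$, and $\Sigma$ is the sum of all quark and antiquark distributions. The coefficient functions are

$$\boxed{\begin{aligned}K_g={}&\delta(1-z)+\frac{\alpha_sC_A}{2\pi}\Big\{\Big(6-\pi^2+\frac32L\Big)\delta(1-z)+4(1-z+z^2)^2\Big[\frac{\ln(1-z)}{1-z}\Big]_+\\&-\frac{2+2(1-z+z^2)^2L}{(1-z)_+}-\frac{2-5z+13z^2-8z^3+4z^4}{1-z}\ln z+\frac{(1-z)(1-4z^2)}2\Big\},\\[4pt]K_q={}&\frac{\alpha_sC_F}{2\pi}\Big\{\big[1+(1-z)^2\big]\Big[\ln\frac{(1-z)^2}z-L\Big]+3z-2\Big\}.\end{aligned}}\tag{8}$$

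Equation (7) is independent of $\mu$ to this order. It also holds for antineutrinos, and for charged leptons of the interacting helicity.

***Decay width.*** Set $M=1$. The ratio of three-body to two-body phase space is

$$\frac{(4\pi\mu^2)^\epsilon}{16\pi^2\,\Gamma(1-\epsilon)}\,(s_{12}s_1s_2)^{-\epsilon}\,ds_{12}\,ds_1.$$

For $\nu gg$, we use $d_1+d_2=1+s_{12}$ and the $1\leftrightarrow2$ symmetry to leave only $d_1$ and $1+s_{12}$ in the denominators of the bracket below. With $d_1=t$ and $s_{12}=t\lambda$, the rate relative to $\Gamma_0$ is

$$\frac{\alpha_sC_A}{2\pi}\frac{(4\pi\mu^2)^\epsilon}{\Gamma(1-\epsilon)}\int_0^1\!\frac{dt\,d\lambda\;Q(t,\lambda)}{t^{1+2\epsilon}\lambda^{1+\epsilon}(1-t)^\epsilon(1-\lambda)^\epsilon},$$

$$Q=(1-t)(1-\lambda)\Big[2+t^2-t^2\lambda-\frac{4t^2\lambda}{1+t\lambda}\Big].\tag{9}$$

We split $Q$ into $Q(0,\lambda)$, $Q(t,0)-2$, and the remainder. In units of $(\alpha_sC_A/2\pi)N_\epsilon$, these give

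$$\frac1{\epsilon^2}+\frac1\epsilon+2-\frac{2\pi^2}3,\qquad\frac{11}{6\epsilon}+\frac{67}{12},\qquad\frac{19}4-\frac{\pi^2}3.$$

For $\nu q\bar q$, the collinear kernel gives $-2/(3\epsilon)-10/9$ and the remainder of Eq. (5) gives $-8/9$, in units of $(\alpha_sn_f/4\pi)N_\epsilon$. After adding Eq. (3) and the coupling counterterm, the poles again cancel:

$$\boxed{\Gamma=\Gamma_0\Big\{1+\frac{\alpha_s}{2\pi}\Big[49-5\pi^2-n_f+\Big(10-\frac{n_f}3\Big)L\Big]\Big\}.}\tag{10}$$

For numerical values we take $\mu=M$, $\alpha_s=0.09$ and $n_f=6$, as appropriate near 1 TeV. Then $\Gamma=0.91\,\Gamma_0$.

## 4. Color octet neutrino events at IceCube

***Event rate.*** Let $\phi\propto E^{-\gamma}$ above $E_0$. As with the spectrum-weighted moments of cosmic ray physics, the convolution (7) factorizes:

$$N=\mathcal E\sigma_0E_0\,\phi(E_0)\Big[\Big(1+\frac{\alpha_s}{2\pi}c_g\Big)\tilde g(\gamma)+\frac{\alpha_s}{2\pi}c_q\,\tilde\Sigma(\gamma)\Big].\tag{11}$$

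Here $\tilde g(\gamma)=\int\xi^{\gamma-1}g\,d\xi$, and similarly for $\tilde\Sigma$. The coefficients are the integrals of Eq. (8) with weight $z^n$, where $n=\gamma-2$. In terms of the analytically continued harmonic sums $S_1$ and $S_2$, at $\mu=M$,

$$\frac{c_g}{C_A}=6+2S_1(n)+\frac1{2(n+1)(n+2)}-\frac2{(n+3)(n+4)}+\sum_{j=0}^4\big[A_jS_1^2(n+j)+B_jS_2(n+j)\big],$$

$$\frac{c_q}{C_F}=\frac3{n+2}-\frac2{n+1}+\sum_{j=1}^3G_j\Big[\frac1{(n+j)^2}-\frac{2S_1(n+j)}{n+j}\Big].$$

The constants are $A=(2,-4,6,-4,2)$, $B=(0,1,-7,4,-2)$ and $G=(2,-2,1)$. Values are given in Table 1, where $\gamma=2.3$ is the index used in [1].

**Table 1.** NLO coefficients of the event rate.

| $\gamma$ | $c_g$ | $c_q$ | $1+\alpha_sc_g/2\pi$ |
|---|---|---|---|
| 2 | $17$ | $-40/27$ | 1.24 |
| 2.3 | $19.5$ | $-1.76$ | 1.28 |
| 3 | $1567/60$ | $-181/108$ | 1.37 |

At $\gamma=2$ the moments are the momentum fractions $\langle x\rangle_g$ and $\langle x\rangle_q=1-\langle x\rangle_g$. This gives the sum rule

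$$I\equiv\int\frac{\sigma(E)}{E^2}\,dE=\frac{\sigma_0}{E_0}\Big[\Big(1+\frac{17\alpha_s}{2\pi}\Big)\langle x\rangle_g-\frac{20\alpha_s}{27\pi}\langle x\rangle_q\Big].\tag{12}$$

***Deposited energy.*** Assume that the $\nu_8$ decays only through Eq. (2). The outgoing neutrino $k'$ escapes, and the shower carries the energy $yE$. Up to nucleon mass corrections,

$$1-y=\frac{k'\cdot p_1}{k\cdot p_1}=w\,(1-r)\,c,\qquad c=\frac{M^2\,k'\cdot p_1}{2(q\cdot k')(q\cdot p_1)}\in[0,1].$$

Here $rM^2$ is the squared invariant mass of the partons from the decay. Since $y$ is inclusive over QCD radiation, the interference between emission in production and in decay cancels in the narrow width limit [14].

At LO the production spinor is $|1\rangle$ and the decay spinor is $\hat q|k']$. Their normalized squared overlap is $c$, so $c$ has density $2c$. If radiation reverses one of the two spins, the density is $2(1-c)$. Off-diagonal spin terms vanish on azimuthal integration.

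For a lightlike vector $a$, the spinors $|a\rangle$ and $\hat q|a]$ are orthogonal in the norm $W$. The fraction of $\chi$ along the second is $M^2\langle\chi|a|\chi]/(2q\cdot a\;W)$.

In production we take $a=p_1$. The reversed fraction is $0$ for $\chi\propto|1\rangle$, $z\tau/(wb)$ for $\chi\propto|2\rangle$, and $\tau(w-z)/[w(z+\tau)]$ for $\chi\propto\hat q|k]$. The reversed parts of Eq. (6) are therefore

$$\rho_g^-=\frac{\alpha_sC_A}{2\pi}\frac{z(w-z)^2}{w^3}\Big[1+\frac{(w-b)^2}{b^2}\Big],\qquad\rho_q^-=\frac{\alpha_sC_F}{2\pi}\frac{z(w-z)}w.$$

In the decay we take $a=k'$ and the complementary fraction. It vanishes for $W_{--}$, and equals $rs_2/[(1-r)d_2]$ for $\chi\propto|1\rangle$, with $M=1$. Integrating Eqs. (4) and (5) at fixed $s_{12}=r$ gives the decay density and its reversed part:

$$P=\frac{\alpha_s}{2\pi r}\Big\{C_A\Big[\frac{(1-r)^3}6-\frac{(1-r)(8+5r+r^2)}2-\Big(2+2r+\frac{r^2(5+r)}{1+r}\Big)\ln r\Big]+\frac{n_f}6(1-r)^2(2+r)\Big\},$$

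$$P^-=\frac{\alpha_s}{2\pi}\Big\{C_A\Big[\frac{1+10r+r^2}3+\frac{2r(1+r)\ln r}{1-r}\Big]+\frac{n_f}6(1-r)^2\Big\}.$$

For any weight $F(y)$, such as the indicator function of an energy bin, define

$$F_\pm(w)=\int_0^1dc\,[1\pm(2c-1)]\,F(1-wc).$$

Virtual terms and counterterms have $w=1$, $r=0$ and no spin reversal. Their sum is fixed by the total cross section (7) and by the unit branching ratio. The complete NLO distribution is therefore

$$\boxed{\begin{aligned}\int dy\,F\,\frac{d\sigma}{dy}={}&\sigma F_+(1)+\sigma_0\sum_{i=g,q}\int_x^1d\xi\,f_i(\xi)\int_z^1dw\,\big\{\rho_i[F_+(w)-F_+(1)]+\rho_i^-[F_-(w)-F_+(w)]\big\}\\&+\sigma_0\,xg(x)\int_0^1dr\,\big\{P\,[F_+(1-r)-F_+(1)]+P^-[F_-(1-r)-F_+(1-r)]\big\}.\end{aligned}}\tag{13}$$

Here $z=x/\xi$, and $f_i$ denotes $g$ or $\Sigma$. The subtracted integrands are free of soft and collinear divergences.

For $F=1-y$ we have $F_+=2w/3$ and $F_-=w/3$. With an $E^{-2}$ flux, the required integrals are, in units of $\alpha_s/2\pi$,

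$$\iint dz\,dw\,\Big(\tau\rho_g+\frac w2\rho_g^-\Big)=C_A\Big[\Big(\frac{2\pi^2}3-\frac{71}{12}\Big)+\Big(\frac53-\frac{\pi^2}6\Big)\Big],$$

$$\iint dz\,dw\,\Big(\tau\rho_q+\frac w2\rho_q^-\Big)=C_F\Big[\frac{11}{24}+\frac1{48}\Big],$$

$$\int dr\,\Big(rP+\frac{1-r}2P^-\Big)=C_A\Big[\Big(\frac{\pi^2}3-\frac{101}{36}\Big)+\frac1{72}\Big]+\frac{7n_f}{48}.$$

The mean deposited fraction for this flux is

$$\bar y=\frac13+\frac{\alpha_s}{3\pi}\Big[\frac{5\pi^2}2-\frac{169}8+\frac{7n_f}{48}+\frac{23}{36}\frac{\langle x\rangle_q}{\langle x\rangle_g}\Big].\tag{14}$$

With the representative value $\langle x\rangle_g=1/2$, we obtain $I=0.611\,\sigma_0/E_0$ and $\bar y=0.382$. The LO values are $0.5\,\sigma_0/E_0$ and $1/3$. The total deposited energy, proportional to $I\bar y$ for an $E^{-2}$-weighted mean, is thus underestimated at LO through both the rate and the spectrum.

***Bound on PeV events.*** Let the flux be any function with $E^2\phi\le\Phi\,(Y/E)^n$ for $E\ge Y$, where $0\le n\le1$. An event with $yE>Y$ has $E>Y$ and $(Y/E)^n\le y^n$. Positivity of the cross section and Jensen's inequality then give

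$$N(yE>Y)\le\mathcal E\Phi\int\frac{dE}{E^2}\int dy\,y^n\,\frac{d\sigma}{dy}\le\mathcal E\,\Phi\,I\,\bar y^{\,n}.\tag{15}$$

By Eqs. (12) and (14), the right-hand side does not depend on the shapes of the parton distributions at NLO. For three degenerate flavors and the flux (1),

$$N(yE>1\ {\rm PeV})\le5.0\,\kappa^2\Big(\frac{1\ {\rm TeV}}M\Big)^4.\tag{16}$$

An expectation of three events, as in [1], thus requires $M\lesssim1.14\sqrt\kappa$ TeV.

This bound alone does not exclude the 500–800 GeV window. However, Eq. (2) is electroweak invariant at dimension five only if the $\nu_8$ belongs to a doublet. For the first generation, the charged member is disfavored below about 1.55 TeV by LHC data [15]. At that mass, Eq. (16) allows fewer than $0.9\,\kappa^2$ events.

## 5. Comments on related calculations

Besides the cancellation of all poles, the calculation passes the following checks.

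- With one Majorana octet included in $\beta_0$, the anomalous dimension of $g_s\eta$ is $-3C_A-\beta_0=2n_f/3-6N_c$, in units of $\alpha_s/4\pi$. This is the gluino result of [10].

- The $n_f$ terms in Eq. (10) do not depend on the color of the decaying fermion. They agree with Eq. (7) of [9].

- The diagrams (a), (b) and (c) also occur in $t\to qg$, with different color factors. That amplitude has four more terms: the light-quark counterparts of (a) and (b), the heavy–light gluon exchange, and the mixing self-energy. Their real parts, evaluated in the same way, are

$$F_a'=-\frac2{\epsilon^2}-\frac1{2\epsilon}-2+\frac{4\pi^2}3,\qquad F_b'=-\frac1{2\epsilon}-2,$$

$$V=-\frac1{\epsilon^2(1-2\epsilon)},\qquad F_m=-\frac3{2\epsilon}-2.$$

  The full combination is

$$\frac{C_A}2(F_a+F_c+F_a')+\Big(C_F-\frac{C_A}2\Big)(F_b'-F_b+V)+C_F(F_m+F_Z).$$

  It has double pole $-13/(3\epsilon^2)$ and finite part $17\pi^2/9-23/3$. After expanding $\Gamma(1+\epsilon)$, the constant becomes $\frac13(55\pi^2/12-23)$, in agreement with Eq. (3) of [9].

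- The finite part of $\frac49(F_b-F_b'-F_m)$ is $44/9-8\pi^2/27$. This is the real part of the chromomagnetic contribution $r_8$ to $b\to s\gamma$ [16], and it tests $F_b$ separately from $F_a$ and $F_c$.

## 6. Conclusion

Equations (8), (10) and (13) give resonant color octet neutrino production, decay and energy deposition at NLO in QCD. For the spectral indices in Table 1, the gluon-initiated rate is 24–37% above its LO value, and the quark channel subtracts a small amount. The events also deposit more energy than at LO.

The cross section (7) does not depend on the decay mode of a narrow resonance. It can therefore be used in the forecasts of [3] and for color octet electrons at $ep$ colliders. Finally, with the measured flux, a color octet neutrino at the LHC mass limit of its first-generation partner would give fewer than one PeV event in the exposure of [1] for $\kappa\le1$.
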